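\documentclass[10pt]{iopart}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ea}{\epsilon_{\rm a}}
\newcommand{\ec}{\epsilon_{\rm c}}
\newcommand{\ein}{\eta_{\rm i}}
\newcommand{\eout}{\eta_{\rm o}}

\begin{document}
\title{Twin-detuned arm cavities and the optimal peak sensitivity of a Michelson interferometer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the lowest shot noise that a Michelson gravitational wave detector with passive arms can reach at a given frequency, for given arm power, beam splitter power and optical losses. The bound is a closed formula. It holds for any number of optical modes, any detuning or modulation of the arms, and any quantum state, recycling scheme and readout. For small arm loss it is attained by resonant arms below a sharp threshold, and by a new configuration, twin-detuned arm cavities, above it. Above the threshold these arms surpass the loss limit of Miao, Smith and Evans. In the idealized example of Hild and Freise they raise the amplitude sensitivity gain at 230\,Hz from 60\,\% to 169\,\%, with unchanged powers and without a Signal-Recycling mirror. Advanced LIGO lies below the threshold, so that its resonant arms are proved to be optimal.
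\end{abstract}

\section{Introduction}

The shot noise of a laser-interferometric gravitational wave detector decreases with the power in its arms, but this power is limited by thermal distortions and instabilities. Hild and Freise \cite{hf} showed that detuning the arm cavities improves the peak sensitivity at fixed arm power. For an ideal interferometer they found the same sensitivity as with detuned resonant sideband extraction (RSE) \cite{rse}. Their scheme needs more power at the beam splitter, and they left the limits on both powers for later study.

It has since become clear that optical loss sets the final limit \cite{dbs,mse}. For arms of length $L$, each storing a power $P$ at the laser frequency $\omega_0$, we write the single-sided strain noise at the angular frequency $\Omega$ as
\begin{equation}
S_h=\frac{\hbar\Omega^2}{4\omega_0P\sin^2w}\,\E ,\qquad w=\frac{\Omega L}{c}.
\label{Sh}
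\end{equation}
Miao, Smith and Evans \cite{mse} derived, for small $w$ and without external loss,
\begin{equation}
\E\geq\ea+\ec\left(\frac{T}{4}+\frac{4w^2}{T}\right).
\label{mse}
\end{equation}
Here $\ea$ and $\ec$ are the round trip losses of an arm and of the central interferometer, and $T$ is the transmission of the input test mass (ITM). A recent study describes (\ref{mse}) as the lowest known bound from internal loss and shows how to saturate it \cite{vkm}. It has been evaded by giving up the Michelson topology and coupling the arms directly, as in the L-shaped resonator \cite{lres}.

Equation (\ref{mse}) optimizes the optics outside the arms and takes the arms to be resonant. In this article we optimize the arms as well. Let the power incident on each ITM from the beam splitter be at most $gP$. For $0<w<\pi/2$ we show that the optimum is
\begin{eqnarray}
\E_{\rm opt}=\ea+\ec\left[k\sin2w+(1-k^2)\frac{\sin^2w}{g}\right],\label{opt}\\
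k=\min\left\{1,\;g\cot w,\;\frac{\ea}{\ec\sin2w}\right\}.\label{k}
\end{eqnarray}
This lies below the loss limit of resonant arms, for every permitted ITM, exactly when
\begin{equation}
2\ec\cos^2w\,\min\{g,\tan w\}>\ea .
\label{thr}
\end{equation}

Section \ref{sec:principle} describes the arms that reach the optimum in this regime. In section \ref{sec:bound} we prove that no passive arms can do better than (\ref{opt}). Section \ref{sec:rse} shows that the bound is attained and compares the new arms with RSE. Section \ref{sec:ligo} evaluates the formulas for LIGO, and section \ref{sec:summary} concludes.

\section{The principle of twin-detuned arm cavities}
\label{sec:principle}

A gravitational wave produces two sidebands on the carrier. A detuned arm is resonant for one of them, and the other is mostly wasted. To use both, the arm needs a resonance on either side of the carrier.

The two polarizations of the arm mode provide such a pair. Suppose that the end mirror is birefringent, so that the polarizations at $+45^\circ$ and $-45^\circ$ acquire round trip phases $+2\psi$ and $-2\psi$. Suppose also that the ITM reflects the vertical polarization completely and has transmission $T$ for the horizontal one. Only horizontal light then passes through the beam splitter, and it couples equally to both resonances. Both sidebands resonate when $w=\psi$. We call this arrangement \emph{twin-detuned arm cavities}.\footnote{Enhancing both sidebands with a resonance doublet is the idea of Twin-Signal-Recycling \cite{tsr} and of long extraction cavities \cite{martynov}, where the doublet is formed across the beam splitter. The second polarization of an arm serves as a storage cavity in the polarization speed meter \cite{wade}, where the polarizations are coupled in the output port. Here they are coupled inside the arm, so that the exchange between them does not suffer the central loss.}

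The two resonances lift the signal above the noise of the central interferometer. The price is that the signal is shared between two lossy modes, which doubles the effect of the arm loss at $w=\psi$. The threshold (\ref{thr}) comes from the competition between these effects.

\section{Shot noise limited sensitivity of a Michelson interferometer with arbitrary passive arms}
\label{sec:bound}

\subsection{Model and main result}

Each arm may carry any finite number of modes, such as polarizations, transverse modes or separate beams. All have the round trip time $\tau=2L/c$ and the round trip loss $\ell=1-\rho^2>0$. We divide $\tau$ into arbitrarily many time bins. A field is a list of amplitudes for all bins and all modes of both arms. Its squared norm is the total photon number, and $(\cdot,\cdot)$ is the real part of the inner product.

Let $\alpha$ and $\beta$ be the fields that reach the ITMs from the arms and from the beam splitter. They obey
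\begin{equation}
\left[\begin{array}{c}\alpha_{\rm out}\\ \beta_{\rm out}\end{array}\right]
=U(t)\left[\begin{array}{c}\alpha\\ \beta\end{array}\right],\qquad
\alpha=\rho\,e^{i\sigma\varphi(t)}D\alpha_{\rm out}.
\label{model}
\end{equation}
Here $D$ is the delay by $\tau$, and $\sigma$ is $+1$ on the modes of one arm and $-1$ on those of the other. The matrix $U(t)$ is any prescribed unitary that acts within each time bin. It contains the ITM transmissions, detunings, birefringence and modulations. In a Michelson interferometer the arms are \emph{separate}, meaning that $U$ commutes with $\sigma$. Excess loss in some modes can be represented by unused ports of $U$. Radiation pressure is neglected until section \ref{sec:rp}.

The signal is $\varphi(t)=\theta_{\rm c}\cos\Omega t+\theta_{\rm s}\sin\Omega t$. An optimally oriented wave of amplitude $h$ gives $\varphi$ the amplitude $h\omega_0\sin w/\Omega$.

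Light passes with efficiency $\ein$ from a central station to the ITMs, and with efficiency $\eout$ back. We define
\begin{equation}
\ea=\ein\ell,\qquad \ec=1/\eout-\ein>0,
\end{equation}
which to first order are the two round trip losses. The station is an arbitrary causal quantum device that does not depend on the signal. It may contain lasers, recycling mirrors, squeezers, amplifiers, non-Gaussian sources and detectors, and what it sends may depend on what it has received. The arms start empty, and the losses admit vacuum. The experiment has a finite duration and finite moments of the photon number.

We describe the station unitarily and call the initial pure state of the whole system $\Psi$. From now on $\alpha$, $\beta$ and $\beta_{\rm out}$ denote the Heisenberg annihilation operators at $\varphi=0$, applied to $\Psi$. The vacuum inputs annihilate $\Psi$, so these vectors satisfy (\ref{model}) exactly. For laser light they reduce to the classical amplitudes. The two powers enter through
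\begin{equation}
N=\|\alpha\|^2,\qquad \|\beta\|^2\leq gN .
\label{powers}
\end{equation}

Let $F_{\rm c}$ and $F_{\rm s}$ be the Fisher informations of the measurement for $\theta_{\rm c}$ and $\theta_{\rm s}$ at zero signal. We define
\begin{equation}
\E=\frac{4N}{F_{\rm c}+F_{\rm s}} .
\label{Edef}
\end{equation}
A detector with stationary Gaussian noise, run for a long time $t_{\rm obs}$, has $N=2Pt_{\rm obs}/\hbar\omega_0$ and Fisher information $t_{\rm obs}/S_h$ for each strain amplitude. Hence (\ref{Edef}) agrees with (\ref{Sh}).

\begin{theorem}\label{main}
Let $0<w<\pi/2$.

(a) Every experiment with separate arms that obeys (\ref{powers}) has $\E\geq\E_{\rm opt}$.

(b) If $U$ may also couple the arms directly, then $\E\geq\ea+\min\{\ea,\ec\sin2w\}$. This is the limit of $\E_{\rm opt}$ for $g\to\infty$.

(c) For $\ell\to0$ at fixed $g$, $w$ and $\ea/\ec$, the ratio $\E/\E_{\rm opt}$ can be brought to one with squeezed light and homodyne readout. Twin-detuned arms achieve this if (\ref{thr}) holds, and resonant arms otherwise.
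\end{theorem}

We first eliminate the station and then the arms. Part (c) is proved in section \ref{sec:rse}.

\subsection{Optimization of the central station}

Write $U_{ij}$ for the four blocks of $U$ and set
\begin{equation}
K=U_{21}(1-\rho DU_{11})^{-1},\qquad S=U_{22}+\rho KDU_{12}.
\end{equation}
Then $\beta_{\rm out}=S\beta$, and a weak signal $\varphi=\theta f(t)$ adds $i\theta Kf\sigma\alpha$ to this field. For an arbitrary field $y$ put $u=K^\dagger y$, $x=S^\dagger y$ and $v=D^\dagger u$. The definitions give $u=\rho U_{11}^\dagger v+U_{21}^\dagger y$ and $x=\rho U_{12}^\dagger v+U_{22}^\dagger y$. Together with (\ref{model}) this reads
\begin{equation}
U\left[\begin{array}{c}u\\ x\end{array}\right]=\left[\begin{array}{c}\rho v\\ y\end{array}\right],\qquad
U\left[\begin{array}{c}\alpha\\ \beta\end{array}\right]=\left[\begin{array}{c}D^\dagger\alpha/\rho\\ \beta_{\rm out}\end{array}\right].
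\label{adj}
\end{equation}
Taking norms, we find $\|\beta_{\rm out}\|\leq\|\beta\|$ and
\begin{equation}
\|x\|^2+\ell\|v\|^2=\|y\|^2,\qquad\mbox{that is,}\qquad 1-SS^\dagger=\ell KK^\dagger .
\label{norm}
\end{equation}

The following lemma extends the known loss bounds for memoryless channels \cite{escher,ddm,tsang} to a device that stores light. As in those works, the proof chooses a convenient representation of the loss.

\begin{lemma}\label{station}
For every station, the Fisher information for $\theta$ in $\varphi=\theta f(t)$ satisfies
\begin{equation}
F\leq4\sup_y\left[2(u,f\sigma\alpha)-\ec\|y\|^2-\ea\|u\|^2\right],\qquad u=K^\dagger y .
\label{lem}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Let $b_j$ and $d_j$ be the annihilation operators of the modes that the station sends and receives in bin $j$. Sums over the modes within a bin are implied. We have $d=\Sigma b+\xi$, where $\Sigma$ is $\sqrt{\ein\eout}\,S$ restricted to the duration of the experiment. By causality $\Sigma$ is block lower triangular. The noise $\xi$ is in the vacuum state and has the commutator matrix $1-\Sigma\Sigma^\dagger>0$. The station meets the environment only through $\xi$. All passive devices with the same $\Sigma$ therefore give the same statistics.

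Take the Cholesky factorization $1-\Sigma\Sigma^\dagger=RR^\dagger$ at $\theta=0$, with $R$ lower triangular. Then $n=R^{-1}\xi$ is a set of independent vacuum modes, and the rows of the matrix $[\Sigma\;R]$ are orthonormal. We may thus replace the arms by a store of modes that takes in $b_j$ and $n_j$ in step $j$ and then releases $d_j=(\Sigma b+Rn)_j$.

Let $\Sigma'=\partial_\theta\Sigma$ and define
\begin{equation}
m_j=(R^{-1}\Sigma'b)_j+\sum_{l<j}Z_{jl}n_l .
\end{equation}
The first term contains only $b_l$ with $l\leq j$. We choose $Z$ so that the coefficient vectors of $m_j$ are orthogonal to the rows of $[\Sigma\;R]$ released before step $j$. This is possible because the leading blocks of $R$ are invertible. The modes $m_j$ are then still in the store in step $j$.

Just before $d_j$ is released, apply the passive unitary $\exp[\theta(n_j^\dagger m_j-m_j^\dagger n_j)]$. To first order it adds $\theta m_j$ to $n_j$ and changes the other modes only by multiples of $n_j$. When this is done in every step, the coefficient of $b$ in $d$ becomes $\Sigma+\theta RR^{-1}\Sigma'=\Sigma+\theta\Sigma'$. The modified store therefore reproduces the statistics of the experiment to first order in $\theta$, and so gives the same Fisher information.

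In the Heisenberg picture the derivative of the final pure state is
\begin{equation}
\sum_j(n_j^\dagger m_j-m_j^\dagger n_j)\Psi=\sum_jn_j^\dagger(R^{-1}\Sigma'b)_j\Psi .
\end{equation}
The operator $b_l$ depends only on noise modes earlier than $l$. Hence $(R^{-1}\Sigma'b)_j\Psi$ contains no quanta of $n_j$ or of any later noise mode, and the terms of the sum are orthogonal. A Fisher information is at most four times the squared norm of the derivative of the state, so
\begin{equation}
F\leq4\left(\Sigma'b\Psi,\,(1-\Sigma\Sigma^\dagger)^{-1}\Sigma'b\Psi\right).
\label{general}
\end{equation}

Within the duration of the experiment, $\Sigma'b\Psi=i\sqrt{\eout}\,Kf\sigma\alpha$. For fields supported there, (\ref{norm}) gives $1-\Sigma\Sigma^\dagger\geq\eout(\ec+\ea KK^\dagger)$. We insert both relations into the identity $(z,M^{-1}z)=\sup_y[2(y,z)-(y,My)]$, valid for $M>0$. Absorbing constant factors in $y$ and dropping the restriction on its support gives (\ref{lem}). This proves the lemma.

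\medskip
The setting of \cite{hf} has identical arms, laser light and an open dark port. There the output is a coherent state, and $F\leq4\|Kf\sigma\alpha\|^2$. This is (\ref{lem}) with $\ec=1$ and $\ea=0$. The argument below applies to these values too.

\subsection{Optimization of the arms}

We apply Lemma \ref{station} to the cosine and the sine, with trial fields $y_{\rm c}$ and $y_{\rm s}$. Define
\begin{equation}
u_1=u_{\rm c}\cos\Omega t+u_{\rm s}\sin\Omega t,\qquad
u_2=-u_{\rm c}\sin\Omega t+u_{\rm s}\cos\Omega t .
\end{equation}
The sum of the two bounds is $F_{\rm c}+F_{\rm s}\leq4\sup(2X-C)$, where
\begin{equation}
X=(u_1,\sigma\alpha),\qquad
C=\ec(\|y_{\rm c}\|^2+\|y_{\rm s}\|^2)+\ea(\|u_1\|^2+\|u_2\|^2).
\end{equation}
For part (a) it suffices to show $C\geq\E_{\rm opt}X^2/N$, since then $2X-C\leq N/\E_{\rm opt}$.

For $z=u,v,x,y$ define
\begin{eqnarray}
z_P=z_{\rm c}\cos(\Omega t+w)+z_{\rm s}\sin(\Omega t+w),\nonumber\\
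z_Q=-z_{\rm c}\sin(\Omega t+w)+z_{\rm s}\cos(\Omega t+w).
\end{eqnarray}
Scalar functions of time commute with $U$. The fields with index $P$, and those with index $Q$, therefore satisfy the first relation in (\ref{adj}). Since $\Omega\tau=2w$,
\begin{eqnarray}
u_P=u_1\cos w+u_2\sin w,\qquad Dv_P=u_1\cos w-u_2\sin w,\nonumber\\
u_Q=u_2\cos w-u_1\sin w,\qquad Dv_Q=u_2\cos w+u_1\sin w .
\label{rot}
\end{eqnarray}
Put $W_P=(\|x_P\|^2+\ell\|v_P\|^2+\|y_P\|^2)/2$, and define $W_Q$ in the same way. By (\ref{norm}),
\begin{equation}
W_P+W_Q=\|y_{\rm c}\|^2+\|y_{\rm s}\|^2 .
\end{equation}

We now use twice that $U$ preserves inner products. For separate arms, the second relation in (\ref{adj}) remains true when its fields are multiplied by $\sigma$. Its product with the $Q$ fields gives
\begin{equation}
(x_Q,\sigma\beta)-(y_Q,\sigma\beta_{\rm out})=(Dv_Q-u_Q,\sigma\alpha)=2X\sin w .
\end{equation}
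By the Cauchy--Schwarz inequality and (\ref{powers}), the modulus of the left side is at most $2\sqrt{W_Q\,gN}$. Thus
\begin{equation}
W_Q\geq\frac{X^2\sin^2w}{gN}.
\label{first}
\end{equation}
The product of the $P$ fields with the $Q$ fields gives
\begin{eqnarray}
(x_P,x_Q)+\ell(v_P,v_Q)-(y_P,y_Q)&=&(v_P,v_Q)-(u_P,u_Q)\nonumber\\
&=&(\|u_1\|^2-\|u_2\|^2)\sin2w ,
\end{eqnarray}
where the last step uses (\ref{rot}). The left side is at most $2\sqrt{W_PW_Q}$. Hence for $k\geq0$
\begin{equation}
W_P+k^2W_Q\geq k(\|u_1\|^2-\|u_2\|^2)\sin2w .
\label{second}
\end{equation}
Inserting (\ref{second}) into $C$, we obtain
\begin{equation}
\fl C\geq(\ea+\ec k\sin2w)\|u_1\|^2+(\ea-\ec k\sin2w)\|u_2\|^2+\ec(1-k^2)W_Q .
\label{cost}
\end{equation}
With $k$ from (\ref{k}), all three coefficients are non-negative. We drop the second term and use $\|u_1\|^2\geq X^2/N$ and (\ref{first}). This gives $C\geq\E_{\rm opt}X^2/N$ and proves (a).

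Only (\ref{first}) required separate arms. Keeping just the first term of (\ref{cost}), with $k=\min\{1,\ea/(\ec\sin2w)\}$, proves (b).

\section{Comparison of twin-detuned arm cavities and resonant sideband extraction}
\label{sec:rse}

\subsection{Sensitivity of the two configurations}

Consider identical arms on a dark fringe, with a monochromatic carrier and a constant, real $U$. The amplitude and phase quadratures then propagate independently, and the signal lies in the phase quadrature. At the frequency $\Omega$ the operator $\rho D$ becomes the number $\zeta=\rho e^{2iw}$, and $K$ becomes a row vector. Let $p$ be the unit vector along the carrier $\alpha$.

We inject a phase quadrature of variance $V$ at the dark port, with $V=1$ for vacuum, and detect the same quadrature. Referred to the ITM, the noise is
\[
|S|^2(\ein V+1-\ein)+(1-|S|^2)+(1/\eout-1),
\]
and the signal power gain is $|Kp|^2$. With (\ref{norm}) this gives
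\begin{equation}
\E=\frac{\ec+\ea|K|^2+\ein V|S|^2}{|Kp|^2}.
\label{hom}
\end{equation}
The last term vanishes for strong squeezing. For $V=\eout=1$ the numerator equals one, as it does for $\ec=1$, $\ea=V=0$. The optical factors below are continuous at $\rho=1$, so we evaluate them there.

A resonant arm with $r=\sqrt{1-T}$ has $K=\sqrt T/(1-r\zeta)$ and the power ratio $g'=(1-r)/(1+r)$. Its loss limit is
\begin{equation}
\E_{\rm res}=\ea+\ec\left(\frac{\sin^2w}{g'}+g'\cos^2w\right).
\label{res}
\end{equation}
This is (\ref{mse}) without the expansion in $T$ and $w$. It is also the bound that Lemma \ref{station} gives for this arm and carrier, so no form of RSE can improve on it. The best permitted ITM has $g'=\min\{g,\tan w\}$.\footnote{A value $g'>1$ corresponds to $r<0$, that is, to an anti-resonant carrier. It is needed only if both $g$ and $\tan w$ exceed one.} Equation (\ref{res}) then equals the right side of (\ref{opt}) with $k$ replaced by $k_0=\min\{1,g\cot w\}$. If (\ref{thr}) fails, then $k=k_0$, and resonant arms attain the optimum.

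For a twin-detuned arm we use the vertical and horizontal polarizations as modes 1 and 2. With a suitable phase for mode 1, the birefringence is a real rotation by $2\psi$. A round trip that begins with the reflection at the ITM has the matrix
\begin{equation}
\zeta\left[\begin{array}{cc}\cos2\psi&-\sin2\psi\\ \sin2\psi&\cos2\psi\end{array}\right]
\left[\begin{array}{cc}1&0\\0&r\end{array}\right].
\end{equation}
Summing the round trips, with $G(\zeta)=1-(1+r)\zeta\cos2\psi+r\zeta^2$, we find
\begin{equation}
\fl K=\frac{\sqrt T}{G(\zeta)}\,[\,\zeta\sin2\psi,\;1-\zeta\cos2\psi\,],\qquad
S=-\frac{r-(1+r)\zeta\cos2\psi+\zeta^2}{G(\zeta)} .
\label{KS}
\end{equation}
For $\rho=1$ the carrier in the arm and the power ratio are
\begin{equation}
\fl \alpha=-\frac{\sqrt T\,\beta}{(1+r)\sin\psi}\,p,\qquad
p=\left[\begin{array}{c}\cos\psi\\ \sin\psi\end{array}\right],\qquad
g=\frac{1+r}{1-r}\sin^2\psi .
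\label{gtwin}
\end{equation}
Any $g>0$ can be set by choosing $r$ between $-1$ and $1$. Let $p_\perp=[-\sin\psi,\cos\psi]^{\rm T}$. Then
\begin{eqnarray}
Kp=\sqrt T\,(1+\zeta)\sin\psi/G,\qquad Kp_\perp=\sqrt T\,(1-\zeta)\cos\psi/G,\nonumber\\
|G|^2=4(1+r)^2(\sin^2\psi-\sin^2w)^2+(1-r)^2\sin^22w .
\end{eqnarray}
In terms of $q=\tan w/\tan\psi$ we have $|K|^2=(1+q^2)|Kp|^2$ and $\sin^2\psi-\sin^2w=(1-q^2)\sin^2\psi\cos^2w$. For $V\to0$, equation (\ref{hom}) becomes
\begin{equation}
\E_{\rm twin}=\ea(1+q^2)+\ec\left[\frac{\sin^2w}{g}+g(1-q^2)^2\cos^2w\right].
\label{twin}
\end{equation}
If (\ref{thr}) holds, we can choose $\psi$ so that $1-q^2=\ea/(2\ec g\cos^2w)$, because this number is less than one. The result is
\begin{equation}
\E_{\rm twin}=2\ea+\frac{\ec\sin^2w}{g}-\frac{\ea^2}{4\ec g\cos^2w},
\end{equation}
which is (\ref{opt}) with $k=\ea/(\ec\sin2w)$. This completes the proof of Theorem \ref{main}.

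\subsection{Size and bandwidth of the improvement}

The right side of (\ref{opt}) increases strictly with $k$ up to $k_0$. Under condition (\ref{thr}) we have $k<k_0$, so twin-detuned arms are strictly better than resonant arms with any permitted ITM. For large $g$ the ratio of the noise powers tends to $(\ea+\ec\sin2w)/(2\ea)$, which is unbounded as $\ea/\ec\to0$. In the presence of loss, detuning the arms can therefore achieve what RSE cannot.

The improvement is not confined to the peak. At equal powers, $g'=g$, we have
\begin{equation}
\E_{\rm res}-\E_{\rm twin}=q^2\left[\ec g(2-q^2)\cos^2w-\ea\right].
\end{equation}
For the optimal $\psi$ this is positive from zero frequency to beyond the design frequency. The squeezing and readout angles are constant over this band.

Near the peak, squeezing can be replaced by an impedance-matched Signal-Recycling mirror (SRM) \cite{meers}. By (\ref{KS}), $S=1$ at $w=\psi$ for $\rho=1$. For small loss the round trip factor $\Sigma$ is thus real and positive at a neighbouring frequency, for both sidebands at once. With an SRM of amplitude reflectivity $r_{\rm s}$, the incoming vacuum reaches the output with the coefficient $(\Sigma-r_{\rm s})/(1-r_{\rm s}\Sigma)$. The signal and the loss noise acquire one common factor. The choice $r_{\rm s}=\Sigma$ thus removes the last term of (\ref{hom}), and laser light alone reaches
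\begin{equation}
\E=2\ea+\ec\sin^2w/g .
\label{matched}
\end{equation}
A detection efficiency $\eta_{\rm d}$ behind the SRM divides this value by $\eta_{\rm d}$.

\subsection{Radiation pressure}
\label{sec:rp}

Twin-detuned arms have no optical spring, since a mirror displacement drives only the phase quadrature. One may ask whether arms that exploit radiation pressure could do much better than (\ref{opt}).

\begin{proposition}\label{rp}
Let the arms be separate and $\ein=\eout=\eta$. Allow the light to interact with the test masses in any way that conserves the photon number in each time bin, and allow the station to measure and control the masses. Then
\begin{equation}
\E\geq\ell+\frac{4(1-\eta)}{1+\eta}\,\frac{\sin^2w}{g}.
\label{rpbound}
\end{equation}
\end{proposition}

\noindent\emph{Proof.} For a real number $\mu$ set
\[
\chi(t)=\frac{\mu}{2\sin w}\left[\theta_{\rm c}\sin(\Omega t+w)-\theta_{\rm s}\cos(\Omega t+w)\right],
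\]
so that $\chi(t)-\chi(t-\tau)=\mu\varphi(t)$. Multiply all fields at the ITMs by $e^{-i\sigma\chi(t)}$. The interactions with the masses conserve photon number and are unchanged. The signal now appears as a phase $(1-\mu)\sigma\varphi$ next to the arm loss, and as phases $\mp\sigma\chi$ next to the two central losses.

We apply (\ref{general}) to these three lossy phase shifters and count everything else as the station. The matrix $\Sigma$ is diagonal. A phase $\theta f$ at an element of efficiency $\eta'$ contributes $4f^2/(1-\eta')$ per transmitted photon. The numbers of transmitted photons are $N$, at most $gN$, and at most $\eta gN$. Adding the cosine and the sine gives
\begin{equation}
\frac1\E\leq\frac{(1-\mu)^2}{\ell}+\frac{\mu^2g}{4\sin^2w}\,\frac{1+\eta}{1-\eta}.
\end{equation}
Minimizing over $\mu$ proves (\ref{rpbound}).

\medskip
To first order in the losses, (\ref{rpbound}) is $\ea+\ec\sin^2w/g$. By (\ref{res}) and (\ref{matched}), $\E_{\rm opt}$ exceeds this by at most $\min\{\ea,\ec g\}$. Optical springs and local readout can therefore improve on the noise power (\ref{opt}) by no more than the factor $1+\min\{1,\ec g/\ea\}$.

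\section{LIGO with twin-detuned arm cavities}
\label{sec:ligo}

All numbers in this section are evaluations of closed formulas for $L=4$\,km.

We begin with the idealized interferometer of \cite{hf}. It has no SRM, an ITM transmission of 3\,\% and a round trip detuning phase $\delta=2^\circ$. Its power ratio is $g=|1-re^{i\delta}|^2/T=0.0476$. This is 6.25 times the resonant value, in agreement with \cite{hf}. The two sidebands have the gains $K_\pm=\sqrt T/|1-re^{i(\delta\pm2w)}|$, so the homodyne signal is at most $(K_++K_-)/2$.

We compare this with twin-detuned arms of the same $g$ and with $\psi=1.10^\circ$, which places the resonances at $\pm230$\,Hz. Equation (\ref{gtwin}) then requires $T=3.1\,\%$. Table \ref{ideal} gives the result.

\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|cccccc|}
\hline
Frequency [Hz] & 100 & 150 & 200 & 230 & 300 & 400\\
\hline
Detuned arms, best homodyne angle & 0.69 & 1.05 & 1.47 & 1.60 & 1.52 & 1.30\\
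Twin-detuned arms & 0.72 & 1.22 & 2.26 & 2.69 & 1.57 & 0.84\\
\hline
\end{tabular}
\caption{Amplitude sensitivity relative to resonant arms with $T=3\,\%$, without loss, squeezing or SRM. Both rows have the same arm power and the same beam splitter power.\label{ideal}}
\end{center}
\end{table}

At 230\,Hz the gain rises from 1.60 to 2.69. Non-stationary readouts can help a detuned arm \cite{gardner}, but averaged over the signal phase its gain factor is at most $[(K_+^2+K_-^2)/2]^{1/2}$, which corresponds to 1.91. By Theorem \ref{main}, no passive arms exceed 2.69 in this setting. Far above the peak, the twin-detuned response falls faster than that of the other two configurations. The improvement of 80\,\% quoted in \cite{hf} belongs to a different, lossy model of initial LIGO, which we have not evaluated.

We next allow an arbitrary central station and take the Advanced LIGO losses used in \cite{mse}, $\ea=100$\,ppm and $\ec=1000$\,ppm. Table \ref{lossy} gives the limits at 3\,kHz, where the threshold lies at $g=0.053$.

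\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|cccccc|}
\hline
Power ratio $g$ & 0.0035 & 0.05 & 0.25 & 0.5 & 1 & $\infty$\\
\hline
Resonant arms, best ITM & 17\,800 & 1386 & 582 & 582 & 582 & 582\\
Optimum (\ref{opt}) & 17\,800 & 1386 & 437 & 319 & 259 & 200\\
\hline
\end{tabular}
\caption{Loss limit $\E$ in ppm at 3\,kHz for $\ea=100$\,ppm and $\ec=1000$\,ppm.\label{lossy}}
\end{center}
\end{table}

For $g=1$, a matched SRM with 90\,\% detection efficiency and no squeezing gives 291\,ppm. This is half the noise power that resonant arms can reach with unlimited squeezing and perfect detection. A larger central loss moves the gain to smaller power ratios. For $\ec=1\,\%$ and $g=0.0476$, the limit at 230\,Hz falls from 486 to 273\,ppm.

Advanced LIGO itself has $T=1.4\,\%$ and $g=0.0035$. At this power ratio (\ref{thr}) fails at all frequencies unless $\ec$ exceeds 1.4\,\%, and the new arms do not lower the loss limit. Theorem \ref{main} then shows that the existing arms are optimal among all separate passive arms, at every frequency from the arm cavity pole to $c/4L$. By Proposition \ref{rp}, radiation pressure could lower this limit by at most about 3.5\,\% in power.

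\section{Summary and outlook}
\label{sec:summary}

Equations (\ref{opt}) and (\ref{k}) give the optimal shot noise limited sensitivity of a Michelson interferometer with passive arms, for given powers and losses. Below the threshold (\ref{thr}), the known loss limit with the best permitted ITM extends to all such arms and all quantum strategies. Above the threshold that limit can be surpassed, and twin-detuned arm cavities reach the true optimum. They use both signal sidebands and have no optical spring.

The gain in a dual-recycled detector requires either a high beam splitter power or a large central loss. Directly coupled arms \cite{lres} avoid this requirement at the cost of a different topology, and they remain subject to Theorem \ref{main}(b). We have assumed a polarization-selective ITM and a birefringent end mirror that add no loss. Whether such optics can be made at the required size is an open question, as are the control scheme and the coupling of technical noise. It would also be useful to find the best arms for a prescribed broadband source above the threshold.

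\end{document}
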